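\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{ \rule{0.5em}{0.5em}\medskip}

\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \F {\mathbb{F}}
\def \Zh {\widehat{\mathbb{Z}}}
\def \pih {\widehat{\pi}}
\def \tl {\triangleleft}
\def \w {\omega}
\def \lk {\mathrm{lk}}
\def \epi {\mathrm{epi}}

\begin{document}

\title{Tangle invariants from finite categorical groups are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faria Martins and Picken attached an invariant of tangles, or of framed tangles, to each Reidemeister pair in a finite crossed module. We prove that these invariants together classify oriented tangles and framed oriented tangles, and in particular links. The pairs derived from rack and quandle cocycles suffice. We show that the pairs derived from racks and quandles alone lose exactly the distinction between a split piece and its reversed mirror image, which proves a conjecture on quandle colourings of links. We also show that the Eisermann pairs classify tangles without closed components. The proofs rely on Xu's profinite rigidity theorem for hyperbolic 3-manifolds and on the positivity theorem of Calegari, Freedman and Walker.
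\end{abstract}

\section{Introduction}

An oriented knot is determined by its group together with a meridian and a longitude \cite{Wa}. Computable invariants are obtained from these data by mapping them to finite objects. Eisermann \cite{E} counts the morphisms to a finite group with prescribed values on the meridian and the longitude, and he asked whether the resulting invariants distinguish all knots. One can also count colourings by a finite quandle \cite{J}, possibly weighted by a 2-cocycle \cite{CJKLS}. Unweighted quandle colourings cannot tell a link from its reversed mirror image. It was conjectured, for knots in \cite{CESY} and for links in \cite{D}, that this ambiguity, applied separately to each split piece, is the only one.

Faria Martins and Picken \cite{FMP} placed these constructions in a common framework. From a finite crossed module and a pair of functions $\Phi$, called a Reidemeister pair, they built a state sum $I_\Phi$ on tangle diagrams. Their main theorem says that $I_\Phi$ is an invariant of tangles, or of framed tangles, according to the identities that $\Phi$ satisfies. We are concerned with the converse: must two tangles with the same state sums be equivalent?

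For knots the answer has recently become known. Xu \cite{X2} proved that an isomorphism between the profinite completions of two finite-volume hyperbolic 3-manifold groups comes, up to conjugation, from an isomorphism of the groups. Using this, Biswas and Singh \cite{BS} answered Eisermann's question affirmatively. Darn\'e \cite{D} showed that the numbers of colourings of a link by finite quandles carry the same information as the profinite completion of its peripheral system, and thereby turned the colouring conjecture into a question of profinite rigidity. The results of \cite{BS} settle that question for knots.

Our main theorem (Theorem \ref{main}) is the full converse. Two oriented tangles, framed or unframed, are equivalent if and only if they have the same state sums for all Reidemeister pairs in finite crossed modules. There is no restriction on the number of open or closed components, and the tangles may be split or have compressible boundary. The state sums of inequivalent tangles are moreover linearly independent (Corollary \ref{linear}).

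The proof has three parts. In Section \ref{pairs} we recover the profinite peripheral system of a tangle from its state sums, by a counting argument of the kind used in \cite{DFPR,D,BS}. In Section \ref{links} we prove a rigidity theorem for links. As in \cite{BS}, we apply Xu's theorem to the hyperbolic pieces of the JSJ decomposition, and we use the scale factors of Seifert pieces studied by Wilkes \cite{Wi1} and Xu \cite{X1}. The additional ingredient is a homological argument on the JSJ tree that controls all the tori at once, for any number of components. Tangle exteriors have boundary of arbitrary genus, so this method does not apply to them directly. In Section \ref{tangles} we pass from links to tangles by means of the positivity of the universal pairing of 3-manifolds \cite{CFW}.

Section \ref{examples} treats smaller families of pairs. In subsection \ref{racks} we determine exactly what racks and quandles detect without cocycles; for links this proves the colouring conjecture. In subsection \ref{eis} we extend the answer to Eisermann's question from knots to all tangles without closed components. In subsection \ref{finite} we observe that no finite family of pairs is complete.

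All the completeness results depend on Xu's theorem, which is at present a preprint. It is the only unpublished result used in the proofs. We obtain no explicit bound on the size of a pair separating two given tangles.

\section{Reidemeister pairs and peripheral systems of tangles}\label{pairs}

\subsection{State sums and cocycle pairs}

All tangles are oriented and are considered up to isotopy relative to the boundary. A link is a tangle without ends. Diagrams of framed tangles carry the blackboard framing.

Let $\partial\colon E\to G$ be a finite crossed module, and let $\Phi=(\psi,\phi)$ be a pair of maps $G\times G\to E$. Following \cite{FMP}, we colour the arcs of a diagram by elements of $G$. Consider a crossing whose strands point downwards, with over-arc coloured $X$ and lower under-arc coloured $Y$. If it is positive, it receives the label $\psi(X,Y)$ and the upper under-arc must be coloured $\partial\psi(X,Y)^{-1}XYX^{-1}$. If it is negative, it receives $\phi(X,Y)$ and the upper under-arc must be coloured $X^{-1}\partial\phi(X,Y)^{-1}YX$. The labels compose to a morphism in the categorical group of the crossed module. The state sum $\langle\w|I_\Phi(T)|\w'\rangle$ is the formal sum of these morphisms, over all colourings with end colours $\w$ at the top and $\w'$ at the bottom.

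The pair is an unframed or a framed \emph{Reidemeister pair} if it satisfies the corresponding identities of \cite[\S 3.2]{FMP}, and the state sum is then an invariant of unframed or framed tangles. We write $I_\Phi(T)=I_\Phi(T')$ if the state sums agree for all $\w,\w'$. Only the following pairs are needed explicitly.

\begin{example}[Cocycle pairs {\cite[\S 4.1]{FMP}}]
A rack is a set $R$ with an operation $\tl$ such that each map $a\mapsto a\tl b$ is bijective and $(a\tl b)\tl c=(a\tl c)\tl(b\tl c)$. It is a quandle if $a\tl a=a$ for all $a$. A rack cocycle with values in an abelian group $V$ is a map $w\colon R\times R\to V$ with
\[w(a,b)\,w(a\tl b,c)=w(a,c)\,w(a\tl c,b\tl c),\]
and a quandle cocycle also satisfies $w(a,a)=1$. Take $R$ and $V$ finite, let $G$ be any group structure on the set $R$, and let $\partial\colon G\times V\to G$ be the projection, with $G$ acting by conjugation. The formulae
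\[\psi(b,a\tl b)=\big(b(a\tl b)b^{-1}a^{-1},\,w(a,b)\big),\qquad \phi(b,a)=\big(ab(a\tl b)^{-1}b^{-1},\,w(a,b)^{-1}\big)\]
define a framed Reidemeister pair $\Phi(R,w)$. It is an unframed pair if $R$ is a quandle and $w$ a quandle cocycle. We write $\Phi(R)$ when $V$ is trivial.

The colourings are the usual rack colourings. Under an arc coloured $b$, the colour changes from $a$ to $a\tl b$ at a positive crossing, with weight $w(a,b)$, and from $a\tl b$ to $a$ at a negative crossing, with weight $w(a,b)^{-1}$. The $G$-component of the resulting morphism depends only on the end colours, and its $V$-component is the product of the weights. We may therefore identify the state sum with the sum of these products in $\Z[V]$.
\end{example}

\subsection{The peripheral system of a framed tangle}

We regard a tangle $T$ as lying in a ball $B$, with its ends on the equator and its diagram in the equatorial disc. Let $\pi_T=\pi_1(B\setminus T)$, based at the north pole. This group has a Wirtinger generator for each arc. Passing under an arc with generator $z$, at a crossing of sign $\theta$, changes the generator $g$ to $z^{-\theta}gz^{\theta}$.

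Choose an initial arc on each component, taking the first arc if the component is open. For the $i$-th component let $m_i$ be the generator of this arc, and let $l_i$ be the ordered product of the elements $z^\theta$ met on travelling along the component. Then $l_i$ is the longitude given by the framing. If the component is open, its last arc has generator $l_i^{-1}m_il_i$. If it is closed, $m_i$ and $l_i$ commute, and the pair is well defined up to conjugation.

Call a diagram \emph{balanced} if, for each component, the signs of the crossings at which it passes underneath add up to zero. Any diagram can be balanced by adding kinks. We treat the framed and unframed cases together by the following convention.
\begin{itemize}
\item In the framed case we put $\epsilon=0$, and all finite racks and rack cocycles are called \emph{admissible}.
\item In the unframed case we put $\epsilon=1$, and only finite quandles and quandle cocycles are admissible. Each tangle is given the framing of some balanced diagram.
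\end{itemize}
In either case it suffices to prove equivalence as framed tangles.

Two tangles are \emph{matched} if they have the same ends, joined in the same pairs, and the same number of closed components. We number their open components $1,\dots,n$ in the same way, and their closed components $n+1,\dots,N$. Primes refer to the second tangle, and a hat denotes profinite completion.

\begin{definition}
A \emph{peripheral isomorphism} between matched tangles $T,T'$ with numbered components is a continuous isomorphism $f\colon\pih_T\to\pih_{T'}$ such that
\begin{align*}
f(m_i)&=m_i', & f(l_i)&=l_i' && (i\le n),\\
f(m_j)&=g_jm_j'g_j^{-1}, & f(l_j)&=g_j(l_j')^{\beta_j}g_j^{-1} && (j>n),
\end{align*}
for some $g_j\in\pih_{T'}$ and some \emph{exponents} $\beta_j\in\Zh^\times$. It is \emph{strict} if all the exponents can be taken to be $1$.
\end{definition}

Deleting a closed component amounts to killing its meridian. So a peripheral isomorphism descends, with the same exponents, when corresponding closed components are deleted.

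\subsection{Recovering the peripheral system from state sums}

A \emph{fine marking} of a group $G$ consists of elements $x_i,y_i\in G$ for $i\le n$ and, for each $j>n$, the conjugacy class of a commuting pair $(x_j,y_j)$. A \emph{coarse marking} is the same, except that for $j>n$ we keep only the class of $(x_j,\langle y_j\rangle)$. Markings push forward along group morphisms. Once the closed components of $T$ are numbered, the elements $m_i,l_i$ give $\pi_T$ a marking of either kind.

For a finite marked group $G$, let $\hom_T(G)$ be the number of pairs formed by a numbering of the closed components and a morphism $\pi_T\to G$ that respects the markings.

\begin{lemma}\label{count}
Let $T,T'$ be matched. If $\hom_T(G)=\hom_{T'}(G)$ for all coarsely marked finite groups, then, for suitable numberings, there is a peripheral isomorphism from $T$ to $T'$. If equality holds for all finely marked finite groups, there is a strict one.
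\end{lemma}
\begin{proof}
Let $\epi_T(G)$ count the pairs whose morphism is onto. Then $\hom_T(G)=\sum_K\epi_T(K)$, summed over the marked subgroups $K$ whose marking pushes forward to that of $G$. Induction on $|G|$ gives $\epi_T=\epi_{T'}$.

Fix a numbering for $T$. Let $G_k$ be the quotient of $\pi_T$ by the intersection of its normal subgroups of index at most $k$, and define $G_k'$ likewise. These groups are finite. Since $\epi_T(G_k)>0$, some numbering for $T'$ admits a marked surjection $\pi_{T'}\to G_k$, and this factors through $G_k'$. By symmetry $|G_k|=|G_k'|$, so it induces an isomorphism.

The pairs formed by a numbering for $T'$ and a marked isomorphism $G_k\to G_k'$ thus make up an inverse system of non-empty finite sets. An element of the limit gives a numbering and an isomorphism $f$. The conjugating elements $g_j$ exist by compactness. In the coarse case $g_j^{-1}f(l_j)g_j$ generates the closure of $\langle l_j'\rangle$ topologically, so it is a unit power of $l_j'$.
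\end{proof}

To compute $\hom_T$ we use a variant of the coset quandles of Joyce \cite{J} and Eisermann \cite{E}. Let $G$ be a finite group, let $x_1,\dots,x_N\in G$, and let $H_j$ be a cyclic subgroup centralising $x_j$. Put
\[R=\bigsqcup_{j} H_j\backslash G,\qquad V=\prod_j H_j.\]
We call $H_j\backslash G$ the $j$-th block, and choose a representative $\sigma(a)$ of each coset $a$. For $a=H_jg$ and $b\in R$ define
\begin{equation}\label{coset}
\mu(a)=g^{-1}x_jg,\qquad a\tl b=H_jx_j^{-\epsilon}g\,\mu(b),\qquad w(a,b)=x_j^{-\epsilon}\sigma(a)\,\mu(b)\,\sigma(a\tl b)^{-1}\in H_j.
\end{equation}
We have $\mu(a\tl b)=\mu(b)^{-1}\mu(a)\mu(b)$. Hence both sides of the rack identity equal the coset $d=H_jx_j^{-2\epsilon}g\mu(b)\mu(c)$, and both sides of the cocycle identity equal $x_j^{-2\epsilon}\sigma(a)\mu(b)\mu(c)\sigma(d)^{-1}$. If $\epsilon=1$ then $a\tl a=a$ and $w(a,a)=1$. So $(R,w)$ is admissible, and so is its restriction to any union of blocks.

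\begin{lemma}\label{colour}
A colouring of $T$ by $R$ amounts to a morphism $\rho\colon\pi_T\to G$ together with colours $a_i$ for the initial arcs, such that $\mu(a_i)=\rho(m_i)$ for all $i$, and $a_i\rho(l_i)=a_i$ for the closed components. The last arc of an open component is coloured $a_i\rho(l_i)$. The product of the weights along a closed component is $\sigma(a_i)\rho(l_i)\sigma(a_i)^{-1}$.
\end{lemma}
\begin{proof}
Applying $\mu$ to a colouring gives a solution $\rho$ of the Wirtinger relations. Passing under an arc with generator $z$, at a crossing of sign $\theta$, changes a colour $a$ in the $j$-th block to $a'=x_j^{-\epsilon\theta}a\rho(z)^\theta$. The weight is $x_j^{-\epsilon\theta}\sigma(a)\rho(z)^\theta\sigma(a')^{-1}$. Along a whole component the powers of $x_j$ cancel, since either $\epsilon=0$ or the diagram is balanced, and the weights telescope. Conversely, given $\rho$ and the $a_i$, this rule propagates the colours to a colouring with associated morphism $\rho$.
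\end{proof}

\begin{proposition}\label{recover}
Let $T,T'$ have the same source and target.
\begin{enumerate}
\item If $I_{\Phi(R)}(T)=I_{\Phi(R)}(T')$ for all admissible $R$, then $T,T'$ are matched and, for suitable numberings, there is a peripheral isomorphism between them.
\item If $I_{\Phi(R,w)}(T)=I_{\Phi(R,w)}(T')$ for all admissible $(R,w)$, there is a strict one.
\end{enumerate}
\end{proposition}
\begin{proof}
Colourings by a trivial quandle ($a\tl b=a$) are constant on components. They determine which ends are joined and the number of closed components, so $T,T'$ are matched.

Given a marked finite group, form \eqref{coset} with $H_i=1$ for $i\le n$ and $H_j=\langle y_j\rangle$ for $j>n$. Colour the start and the end of the $i$-th open component by the elements $1$ and $y_i$ of the $i$-th block. By Lemma \ref{colour} this imposes $\rho(m_i)=x_i$ and $\rho(l_i)=y_i$.

Apply inclusion--exclusion to the unions of blocks that contain the first $n$ blocks. This shows that the state sums determine the contribution of the colourings that use every block. In such a colouring the closed components occupy the blocks $n+1,\dots,N$ bijectively, so they acquire a numbering.

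In case 2, take the coefficient of $(y_j)_{j>n}\in V$ in this contribution and multiply it by $\prod|H_j|$. By Lemma \ref{colour} we obtain the number of choices of a numbering, a morphism $\rho$ as above, and elements $g_j\in G$ with
\[g_j\rho(m_j)g_j^{-1}=x_j,\qquad g_j\rho(l_j)g_j^{-1}=y_j\qquad(j>n).\]
This is $\hom_T(G)$ for the fine marking, times the orders of the centralisers of the pairs $(x_j,y_j)$.

In case 1, the unweighted count gives the same number with the second condition replaced by $g_j\rho(l_j)g_j^{-1}\in H_j$. M\"obius inversion over the subgroups of each $H_j$ gives the number of choices in which this element generates $H_j$. This is $\hom_T(G)$ for the coarse marking, times the orders of the stabilisers of the pairs $(x_j,H_j)$.

In both cases Lemma \ref{count} applies.
\end{proof}

\section{Profinite rigidity of links}\label{links}

\subsection{Results on 3-manifold groups}

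We use \cite{AFW} as a general reference. Link groups are residually finite. The exterior of a non-split link is irreducible. Its group is abelian only for the unknot and the Hopf links, and otherwise the exterior has incompressible boundary and is not a thickened torus. We also need the following results.

\begin{enumerate}
\item[(P1)] The first $L^2$-Betti number of a link group is zero if and only if the link is non-split \cite{LL}. For finitely presented residually finite groups this number is determined by the profinite completion \cite{Lu,BCR}.

\item[(P2)] Let $M$ be a compact orientable irreducible 3-manifold with non-empty incompressible toral boundary. The completed groups of its JSJ pieces, JSJ tori and boundary tori embed in $\pih_1M$. The group $\pih_1M$ acts on a profinite tree, with quotient the JSJ graph, whose vertex and edge stabilisers are the conjugates of the completed groups of the pieces and of the JSJ tori. For two such manifolds, any isomorphism $\pih_1M\to\pih_1M'$ induces an equivariant isomorphism of these trees, which preserves the hyperbolic or Seifert type of the vertices. (See \cite{WZ2} for closed manifolds, and \cite{Wi2} and \cite[\S\S5--6]{X1} for this version.) A subgroup that fixes a vertex $v$ and some other vertex fixes an edge at $v$ \cite{R}.

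\item[(P3)] Let $Y$ be a cusped finite-volume hyperbolic 3-manifold with boundary tori $S_i$. If $u\in\pih_1Y$ and $u\,\pih_1S_i\,u^{-1}\cap\pih_1S_j\ne1$, then $i=j$ and $u\in\pih_1S_i$ \cite[Lemma 4.5]{WZ1}.

\item[(P4)] In a free profinite product of finitely many groups, every element of finite order is conjugate into a factor, and the centraliser of a non-trivial element of a factor lies in that factor \cite{HR}.
\end{enumerate}

The next statement combines the two main theorems of \cite{X2}; see also \cite[Theorem 2.9]{Ho}.

\begin{Theorem}[Xu]\label{xu}
Let $\Gamma,\Delta$ be lattices in $\mathrm{PSL}(2,\mathbb C)$. Every continuous isomorphism $\widehat\Gamma\to\widehat\Delta$ is the completion of an isomorphism $\Gamma\to\Delta$, followed by an inner automorphism of $\widehat\Delta$.
\end{Theorem}

\subsection{Tori and Seifert pieces in a link exterior}\label{pieces}

Let $M$ be the exterior of a non-split link with non-abelian group. By a \emph{torus of $M$} we mean a JSJ torus or a boundary component. Each torus $S$ separates $S^3$ into two sides $W_1,W_2$, so the JSJ graph is a tree. By Alexander duality and the Mayer--Vietoris sequence, $H_1(W_i)\cong\Z$ and $H_1(S)\cong H_1(W_1)\oplus H_1(W_2)$. Hence $H_1(S)$ has a basis, unique up to signs, of which one element dies in $W_1$ and the other in $W_2$. We call these elements the \emph{canonical slopes}. On a boundary torus they are the meridian and the zero-framed longitude.

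Let $Y$ be a piece, with boundary tori $S_1,\dots,S_t$. The \emph{inner} slope of $S_i$ is the canonical slope that dies on the side containing $Y$, and the \emph{outer} slope $a_i$ is the other one. Mayer--Vietoris shows that $a_1,\dots,a_t$ is a basis of $H_1(Y)$. The coefficient of $a_i$ in a class is the image of that class in the first homology of the side of $S_i$ containing $Y$. In particular, the inner slope of $S_i$ has coefficient zero on $a_i$.

Suppose that $Y$ is Seifert fibred. Since $H_1(\partial Y)\to H_1(Y)$ is onto, the base becomes a sphere when its boundary is capped off. So $Y$ is obtained from $F\times S^1$, where $F$ is a planar surface with oriented boundary curves $c_1,\dots,c_t,q_1,\dots,q_k$, by filling along slopes $p_jq_j+r_jh$. Here $h$ is the fibre and $p_j\ge2$. The group $H_1(Y)$ has the relations
\begin{equation}\label{seifert}
\sum_i c_i+\sum_j q_j=0,\qquad p_jq_j+r_jh=0.
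\end{equation}
It becomes trivial when $h$ and the $c_i$ are killed, so the $p_j$ are pairwise coprime. As $Y$ is neither a solid torus nor a thickened torus, $t-1+k\ge2$. Over $\Q$, the only relation among $h,c_1,\dots,c_t$ is $\sum c_i=eh$, where $e=\sum r_j/p_j$.

We identify $\pih_1S$ with $H_1(S;\Zh)$. An isomorphism $\pih_1S\to\pih_1S'$ is \emph{integral} if it maps $H_1(S;\Z)$ onto $H_1(S';\Z)$.

\begin{lemma}\label{seifertlemma}
Let $Y,Y'$ be Seifert pieces of two such exteriors, with boundary tori $S_1,\dots,S_t$ and $S_1',\dots,S_t'$. Let $f_Y\colon\pih_1Y\to\pih_1Y'$ be an isomorphism that restricts, up to conjugation, to isomorphisms $f_i\colon\pih_1S_i\to\pih_1S_i'$.
\begin{enumerate}
\item There are units $\kappa,\eta\in\Zh^\times$, independent of $i$, and elements $\nu_i\in\Zh$, such that $f_i(h)=\kappa h'$ and $f_i(c_i)=\eta c_i'+\nu_ih'$.
\item If all the $f_i$ are integral, they are induced by one homeomorphism $Y\to Y'$.
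\end{enumerate}
\end{lemma}
\begin{proof}
The quotient of $\pih_1Y$ by the closure of the central subgroup $\langle h\rangle$ is the free profinite product of $t-1$ copies of $\Zh$ and of the groups $\Z/p_j$. By (P4) it has trivial centre, and the $p_j$, being pairwise coprime, are its finite element orders greater than $1$ that are maximal under divisibility. So the closure of $\langle h\rangle$ is the centre of $\pih_1Y$. It follows that $f_i(h)=\kappa h'$ for a unit $\kappa$, and that, after reordering, $k=k'$ and $p_j=p_j'$.

Write $f_i(c_i)=\eta_ic_i'+\nu_ih'$, where $\eta_i$ is a unit. Apply $f_Y$ to the relation $\sum c_i=eh$ in homology with coefficients in $\Zh\otimes\Q$. The result must be a multiple of the relation $\sum c_i'=e'h'$. Hence the $\eta_i$ have a common value $\eta$, and
\begin{equation}\label{euler}
\kappa e=\eta e'+\sum_i\nu_i.
\end{equation}

If the $f_i$ are integral, then $\kappa,\eta\in\{\pm1\}$ and $\nu_i\in\Z$. Orient the fibre and the base of $Y'$ so that $\kappa=\eta=1$. By \eqref{euler}, $\sum(r_j-r_j')/p_j=\sum\nu_i$ is an integer. Coprimality gives $r_j=r_j'+\tau_jp_j$ with $\tau_j\in\Z$ and $\sum\tau_j=\sum\nu_i$.

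There is therefore a map $\vartheta\colon F\to S^1$ of degree $\nu_i$ on $c_i$ and of degree $-\tau_j$ on $q_j$. Identify $F'$ with $F$. The homeomorphism $(z,u)\mapsto(z,\vartheta(z)u)$ of $F\times S^1$ sends $h$ to $h'$, $c_i$ to $c_i'+\nu_ih'$, and $p_jq_j+r_jh$ to $p_jq_j'+r_j'h'$. It extends over the fillings to the required homeomorphism.
\end{proof}

\subsection{The rigidity theorem}

A \emph{split piece} of a tangle is a non-split link, formed by some of its closed components, that can be enclosed by a sphere separating it from the rest of the tangle. Knots count as non-split. The split pieces of a link are its maximal non-split sublinks, and the link is their split union. We write $L_J$ for the sublink with index set $J$, and $L^*$ for the mirror image of a framed link $L$ with all orientations reversed.

\begin{Theorem}\label{rigid}
Let $f$ be a peripheral isomorphism between numbered framed links $L,L'$, with exponents $\beta_i$. Then the split pieces of $L$ and $L'$ have the same index sets. For each such set $J$, the numbered framed link $L'_J$ is isotopic to $L_J$ or to $L_J^*$. It is isotopic to $L_J$ if $\beta_i=1$ for some $i\in J$.
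\end{Theorem}
\begin{proof}
\emph{Step 1: reductions.} The map $f$ descends to all sublinks. By (P1), $L_J$ is non-split if and only if $L_J'$ is. This proves the first assertion, and we may now assume that $L$ and $L'$ are non-split.

Let $(\lk_{ij})$ be the linking matrix, with the framings on its diagonal. Abelianising $f$ gives
\begin{equation}\label{linking}
\lk_{ij}=\beta_i\,\lk_{ij}'\qquad\text{for all } i,j.
\end{equation}
If one of the link groups is abelian, so is the other, by residual finiteness. The links are then framed unknots or framed Hopf links, and the theorem follows from \eqref{linking}.

Assume henceforth that the groups are non-abelian, and let $M,M'$ be the exteriors. By \eqref{linking}, the zero-framed longitudes $\lambda_i=l_im_i^{-\lk_{ii}}$ satisfy $f(\lambda_i)=g_i(\lambda_i')^{\beta_i}g_i^{-1}$.

\emph{Step 2: matching the pieces and the tori.} Lift the JSJ trees to the profinite trees, and write $v_Y$ for the vertex with stabiliser $\pih_1Y$. By (P2) there are bijections $Y\mapsto Y'$ of pieces and $S\mapsto S'$ of JSJ tori, which preserve incidence and type. Suitable conjugates of $f$ restrict to isomorphisms $f_Y\colon\pih_1Y\to\pih_1Y'$ and $f_S\colon\pih_1S\to\pih_1S'$. By equivariance, when $S\subset\partial Y$, the restriction of $f_Y$ agrees with $f_S$ up to conjugation in $\pih_1Y'$.

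We extend this to the boundary. If $S$ is the $i$-th boundary torus of $M$, let $S'$ be the $i$-th boundary torus of $M'$, and define $f_S(m_i)=m_i'$ and $f_S(\lambda_i)=\beta_i\lambda_i'$. Let $Y$ be the piece containing $S$.

We claim that $\pih_1S$ fixes no vertex other than $v_Y$. Otherwise it fixes an edge at $v_Y$, so it is conjugate in $\pih_1Y$ into $\pih_1S_1$, for another boundary torus $S_1$ of $Y$. For hyperbolic $Y$ this contradicts (P3). For Seifert $Y$, it would make the curve $c_i$ on $S$ vanish in $H_1(Y)$ modulo the image of $H_1(S_1)$. By \eqref{seifert} this happens only if $t=2$ and $k=0$, which is excluded.

The same claim holds for $S'$. Since $f(\pih_1S)$ is conjugate to $\pih_1S'$, the tree isomorphism takes $v_Y$ to the unique vertex fixed by that conjugate. Thus $S'\subset\partial Y'$, and again $f_Y$ restricts to $f_S$ up to conjugation in $\pih_1Y'$.

Suppose that $Y$ is hyperbolic. By Theorem \ref{xu} and Mostow--Prasad rigidity, $f_Y$ is induced, up to conjugation, by a homeomorphism $\varphi_Y\colon Y\to Y'$. For $S\subset\partial Y$, the map $f_S$ then differs from the map induced by $\varphi_Y|_S$ by a conjugation in $\pih_1Y'$. By (P3), $\varphi_Y(S)=S'$ and the conjugating element lies in the abelian group $\pih_1S'$. So $\varphi_Y$ induces $f_S$, and in particular $f_S$ is integral.

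\emph{Step 3: multipliers.} Let $W$ be a side in $S^3$ of a JSJ torus $S$. The group $H_1(W)$ is obtained from the sum of the groups $H_1(Y)$, for $Y\subset W$, by making the identifications along the JSJ tori inside $W$ and killing the meridians of the link components in $W$. The maps $f_Y$ respect these relations. They therefore induce an isomorphism $H_1(W;\Zh)\to H_1(W';\Zh)$ compatible with $f_S$. Consequently, if $a,b$ are the canonical slopes of $S$, and $a',b'$ those of $S'$ for the corresponding sides, then
\[f_S(a)=\alpha a',\qquad f_S(b)=\gamma b',\qquad \alpha,\gamma\in\Zh^\times.\]
This holds on the boundary tori too. We call the classes of $\alpha,\gamma$ in $\Lambda=\Zh^\times/\{\pm1\}$ the \emph{multipliers} of $a,b$. The map $f_S$ is integral exactly when both are trivial.

Let $S\subset\partial Y$ with $Y$ Seifert, and take $\kappa,\eta$ from Lemma \ref{seifertlemma}. Comparing determinants gives $\alpha\gamma=\kappa\eta$ in $\Lambda$. Write $h=ua+vb$ and $h'=u'a'+v'b'$, so that $u\alpha=\kappa u'$ and $v\gamma=\kappa v'$. Two integers generating the same ideal of $\Zh$ agree up to sign, and $\Zh$ is torsion-free. Hence, in $\Lambda$,
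\begin{equation}\label{fibre}
u\ne0\ \Longrightarrow\ \alpha=\kappa,\qquad\qquad v\ne0\ \Longrightarrow\ \gamma=\kappa.
\end{equation}
So the unordered pair of multipliers is $\{\kappa,\eta\}$ on every torus in $\partial Y$. On every torus of a hyperbolic piece it is $\{1,1\}$. Since $M$ is connected, the pair is the same on all tori of $M$. Looking at a boundary torus, we see that it is $\{1,\beta\}$, where $\beta\in\Lambda$ is the common class of the $\beta_i$.

\emph{Step 4: the multipliers are trivial.} Suppose that $\beta\ne1$. Then all pieces are Seifert. By \eqref{fibre}, on each boundary torus of a piece $Y$ the fibre is a canonical slope, and this slope has multiplier $\kappa$.

The fibre is non-zero in $H_1(Y)$, so it has a non-zero coefficient on some outer slope $a_i$. On $S_i$ it is therefore the outer slope. However, it is not the outer slope on every torus of $Y$. If $t\ge2$, this is because the $a_i$ are independent. If $t=1$, it is because $a_1$ generates $H_1(Y)$, whereas $H_1(Y)/\langle h\rangle=\bigoplus\Z/p_j\ne0$.

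Thus the outer slopes of $Y$ realise both multipliers $\kappa$ and $\eta$. We can therefore choose, for each piece $Y$, a torus $S(Y)\subset\partial Y$ whose outer slope has multiplier $\beta$. It is a JSJ torus, since the outer slope of a boundary torus is a meridian and has multiplier $1$. Seen from the piece on its other side, the outer slope of $S(Y)$ is the other canonical slope, which has multiplier $1$. Hence $Y\mapsto S(Y)$ is an injection from the vertices to the edges of a finite tree, which is impossible.

\emph{Step 5: gluing.} All the maps $f_S$ are now integral. By Step 2 and Lemma \ref{seifertlemma}, each piece has a homeomorphism $\varphi_Y\colon Y\to Y'$ inducing the maps $f_S$ on its boundary. On a common torus two of these induce the same map in homology, so they are isotopic there. They can thus be glued to a homeomorphism $M\to M'$ sending $m_i$ to $m_i'$ and $\lambda_i$ to $\beta_i\lambda_i'$, with $\beta_i=\pm1$. This extends to $S^3$.

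If the extension preserves orientation, then all $\beta_i=1$ and $L'$ is isotopic to $L$. If it reverses orientation, then all $\beta_i=-1$ and $L'$ is isotopic to $L^*$. The framings agree by \eqref{linking}.
\end{proof}

\section{Completeness of the state sums}\label{tangles}

\subsection{Closures of tangles}

Let $T,U$ be framed tangles in $B$ with the same ends, joined in the same pairs. Let $\overline U$ be the reflection of $U$ in $\partial B$, with its orientations reversed. Then $T\cup\overline U$ is a framed link in $S^3$. Its components are the $n$ unions of corresponding open components, the closed components of $T$, and those of $\overline U$. We number them accordingly.

\begin{lemma}\label{glue}
A peripheral isomorphism $f$ from $T$ to $T'$ gives one from $T\cup\overline U$ to $T'\cup\overline U$. It has the exponents of $f$ on the closed components of $T$, and exponent $1$ on all other components.
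\end{lemma}
\begin{proof}
By van Kampen's theorem, the group of $T\cup\overline U$ is the pushout of $\pi_T$ and $\pi_{\overline U}$ over the group of the punctured sphere $\partial B\setminus T$. Its completion is the corresponding profinite pushout. The generators of the group of the punctured sphere map to the elements $m_i$ and $l_i^{-1}m_il_i$, for $i\le n$, and $f$ takes these to their counterparts for $T'$. So $f$ and the identity of $\pih_{\overline U}$ induce an isomorphism of pushouts. For $i\le n$, the $i$-th component of the link has meridian $m_i$ and longitude $l_i\bar l_i$, with $\bar l_i\in\pi_{\overline U}$, and both are preserved.
\end{proof}

Let $\Sigma$ be a closed oriented surface, possibly disconnected. Let $\mathcal M(\Sigma)$ be the complex vector space with basis the compact oriented 3-manifolds with boundary $\Sigma$, up to diffeomorphism relative to $\Sigma$. Gluing defines a sesquilinear pairing $\langle X,X'\rangle=X\cup_\Sigma\overline{X'}$, with values in $\mathcal M(\emptyset)$.

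\begin{Theorem}[Calegari--Freedman--Walker {\cite[Theorem A]{CFW}}]\label{cfw}
If $v\in\mathcal M(\Sigma)$ and $\langle v,v\rangle=0$, then $v=0$.
\end{Theorem}

\begin{lemma}\label{closure}
Let $T,T'$ be matched framed tangles with numbered components. Suppose that, both for $U=T$ and for $U=T'$, the numbered framed links $T\cup\overline U$ and $T'\cup\overline U$ are isotopic. Then $T$ and $T'$ are equivalent.
\end{lemma}
\begin{proof}
Let $X_T$ be the exterior of $T$ in $B$. The framing parametrises the tubular neighbourhood of each component as $[0,1]\times D^2$ or $S^1\times D^2$. This identifies $\partial X_T$ with a surface $\Sigma$ made of the sphere $\partial B$ with $2n$ discs removed, $n$ tubes $[0,1]\times S^1$, and $N-n$ numbered tori. The same surface serves for $T'$.

We build $X_T\cup_\Sigma\overline{X_U}$ in stages. Gluing along the sphere with holes gives the exterior of $T\cup\overline U$. For $i\le n$, the $i$-th boundary torus of this exterior is the union of two tubes. Gluing these tubes together has the same result as attaching a thickened tube $[0,1]\times S^1\times[0,1]$, which is Dehn filling along the framing curve. Finally, the torus of each closed component of $T$ is glued to the torus of the corresponding component of $\overline U$, meridian to meridian and longitude to reversed longitude.

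Thus $\langle X_T,X_U\rangle$ depends only on the numbered framed link $T\cup\overline U$. For $v=X_T-X_{T'}$, the hypothesis gives $\langle v,X_T\rangle=\langle v,X_{T'}\rangle=0$. Hence $\langle v,v\rangle=0$, and Theorem \ref{cfw} provides a diffeomorphism $X_T\to X_{T'}$ relative to $\Sigma$.

Extend it over the parametrised neighbourhoods. We obtain a diffeomorphism of $B$ that fixes $\partial B$ and takes $T$ to $T'$, with orientations and framings. By Cerf's theorem \cite{C} it is isotopic to the identity relative to $\partial B$.
\end{proof}

\begin{proposition}\label{strict}
Framed tangles related by a strict peripheral isomorphism are equivalent.
\end{proposition}
\begin{proof}
For $U=T$ and $U=T'$, Lemma \ref{glue} gives a strict peripheral isomorphism from $T\cup\overline U$ to $T'\cup\overline U$. These numbered framed links are isotopic by Theorem \ref{rigid}. Now apply Lemma \ref{closure}.
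\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $T,T'$ be oriented tangles (respectively, framed oriented tangles) with the same source and target. The following are equivalent.
\begin{enumerate}
\item $T$ and $T'$ are equivalent.
\item $I_\Phi(T)=I_\Phi(T')$ for every unframed (respectively, framed) Reidemeister pair $\Phi$ in a finite crossed module.
\item $I_{\Phi(R,w)}(T)=I_{\Phi(R,w)}(T')$ for every finite quandle $R$ and quandle cocycle $w$ (respectively, finite rack and rack cocycle) with values in a finite cyclic group.
\end{enumerate}
\end{Theorem}
\begin{proof}
That 1 implies 2 is the main theorem of \cite{FMP}, and 3 is a special case of 2.

Assume 3. The characters of a finite abelian group $V$ have cyclic images and separate the elements of $\Z[V]$. So the equality in 3 holds for cocycles with values in any finite abelian group. Proposition \ref{recover} gives a strict peripheral isomorphism, and Proposition \ref{strict} gives 1.
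\end{proof}

\begin{corollary}\label{linear}
Let $T_1,\dots,T_k$ be pairwise inequivalent tangles, all framed or all unframed, with the same source and target. If $z_1,\dots,z_k\in\mathbb C$ and $\sum z_i\langle\w|I_\Phi(T_i)|\w'\rangle=0$ for all admissible cocycle pairs $\Phi$ and all $\w,\w'$, then every $z_i$ is zero.
\end{corollary}
\begin{proof}
Consider the isomorphism classes of tuples $(R,w,\chi,\w,\w')$, where $\chi$ is a character of the coefficient group. They form a monoid under direct product, whose unit is the one-point quandle. Applying $\chi$ to the state sum of $T_i$ gives a multiplicative function on this monoid, with value $1$ at the unit. These functions are distinct by Theorem \ref{main}, so they are linearly independent by Dedekind's lemma.
\end{proof}

\section{Examples of complete and incomplete families}\label{examples}

\subsection{Pairs derived from racks and quandles}\label{racks}

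Every tangle is a split union $T=T_0\sqcup L_1\sqcup\dots\sqcup L_k$, where the $L_j$ are its split pieces and $T_0$ has none. The exterior of $T_0$ is irreducible. If $T$ is a link, then $T_0$ is empty.

\begin{lemma}\label{double}
No split piece of $T_0\cup\overline{T_0}$ consists only of closed components of $T_0$.
\end{lemma}
\begin{proof}
Suppose there is such a piece, with boundary tori $S_j$, $j\in J$. In the link exterior, $\sum_{j\in J}[S_j]$ is then represented by a sphere. Folding $S^3$ onto $B$ maps the link exterior to the exterior $X$ of $T_0$, and fixes the $S_j$. Since $\pi_2(X)=0$ by the sphere theorem, $\sum_{j\in J}[S_j]=0$ in $H_2(X)$. But an arc in $X$ from $\partial B$ to one of these tori has intersection number $\pm1$ with this class.
\end{proof}

\begin{Theorem}\label{quandles}
Let $T,T'$ be oriented tangles (respectively, framed oriented tangles) with the same source and target. Then $I_{\Phi(R)}(T)=I_{\Phi(R)}(T')$ for every finite quandle (respectively, rack) $R$ if and only if $T'$ is equivalent to a tangle obtained from $T$ by replacing some split pieces $L_j$ with $L_j^*$.
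\end{Theorem}
\begin{proof}
A diagram of $L^*$ is obtained by reflecting a diagram of $L$ in a line of the plane and reversing all orientations. This leaves the colouring equations unchanged. Colouring numbers multiply under split union, so the condition is sufficient.

Conversely, Proposition \ref{recover} gives a peripheral isomorphism from $T$ to $T'$. Apply Lemma \ref{glue} and Theorem \ref{rigid} to $T\cup\overline{T_0}$ and $T'\cup\overline{T_0}$. A split piece $L'$ of $T'$ is a split piece of the second link. It therefore has the same index set as a split piece of the first, which consists of closed components of $T$. By Lemma \ref{double} that piece is some $L_j$, and $L'$ is isotopic to $L_j$ or $L_j^*$. Exchanging $T$ and $T'$ shows that every $L_j$ occurs in this way.

Delete all these pieces. We are left with a peripheral isomorphism from $T_0$ to $T_0'$. By Lemmas \ref{glue} and \ref{double}, each split piece of $T_0\cup\overline{T_0}$ has a component with exponent $1$. Theorem \ref{rigid} then shows that $T_0\cup\overline{T_0}$ and $T_0'\cup\overline{T_0}$ are isotopic as numbered framed links. By symmetry, so are $T_0'\cup\overline{T_0'}$ and $T_0\cup\overline{T_0'}$. Lemma \ref{closure} shows that $T_0$ and $T_0'$ are equivalent.
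\end{proof}

For unframed links, Theorem \ref{quandles} is the conjecture stated in \cite{D}. It also shows exactly where the cocycles in Theorem \ref{main} are needed: only to distinguish a split piece from its reversed mirror image, as for the two closed trefoils.

\subsection{The Eisermann pairs}\label{eis}

Let $G$ be a finite group and $x\in G$. The \emph{Eisermann pair} $\bar\Phi^x$ of \cite[\S 4.2]{FMP} is the pair $\Phi(R)$ of the quandle $R=G$, with $h\tl g=x^{-1}hg^{-1}xg$. This is \eqref{coset} with $\epsilon=1$, a single block and trivial subgroup. On a string knot it computes the Eisermann invariant. On a general tangle it only sees morphisms that send all the meridians into one conjugacy class. We shall show that this loses nothing when there are no closed components.

We need a profinite version of the fact that maps of degree one are onto on fundamental groups.

\begin{lemma}\label{degree}
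Let $K,K'$ be framed knots. A continuous morphism $f\colon\pih_{K'}\to\pih_K$ with $f(m')=m$ and $f(l')=l$ is onto.
\end{lemma}
\begin{proof}
Suppose that the image lies in a proper open subgroup $O$, and let $\widetilde M$ be the corresponding finite cover of the exterior of $K$. Since $m,l\in O$, one boundary torus $S$ of $\widetilde M$ covers with degree one. So $\widetilde M$ has another boundary torus. An arc joining the two is dual to a class in $H^2(\widetilde M;\F_2)$ that is non-zero on $S$.

The manifold $\widetilde M$ is aspherical, and 3-manifold groups are good in the sense of Serre \cite{AFW}. Hence $H^2(O;\F_2)\to H^2(\widetilde M;\F_2)$ is an isomorphism, and the morphism $\Z^2\to O$ given by $m,l$ is non-zero on $H^2(-;\F_2)$. But this morphism factors through $\pi_{K'}$, and $H^2(\pi_{K'};\F_2)=0$ because knot exteriors are aspherical homology circles.
\end{proof}

\begin{Theorem}\label{eisermann}
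Let $T,T'$ be oriented tangles without closed components, with the same source and target. If $I_{\bar\Phi^x}(T)=I_{\bar\Phi^x}(T')$ for every finite group $G$ and every $x\in G$, then $T$ and $T'$ are equivalent.
\end{Theorem}
\begin{proof}
Abelian groups give trivial quandles, so $T,T'$ are matched. For $\mathbf x,\mathbf y\in G^n$, let $\hom_T(G;\mathbf x,\mathbf y)$ be the number of morphisms $\pi_T\to G$ with $m_i\mapsto x_i$ and $l_i\mapsto y_i$. By Lemma \ref{count} and Proposition \ref{strict}, it suffices to prove that
\begin{equation}\label{goal}
\hom_T(G;\mathbf x,\mathbf y)=\hom_{T'}(G;\mathbf x,\mathbf y)
\end{equation}
for all $G,\mathbf x,\mathbf y$.

If $x_i=g_i^{-1}xg_i$ for all $i$, then \eqref{goal} follows from Lemma \ref{colour}, by giving the $i$-th component the end colours $g_i$ and $g_iy_i$. It also holds if the $x_i$ lie in one orbit of $\mathrm{Aut}(G)$. Indeed, the $m_i$ generate $\pi_T$ normally, so replacing $G$ by $G\rtimes\mathrm{Aut}(G)$ does not change the counts.

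Now let $\mathbf x$ be arbitrary, and put $\Omega=\{0\}\cup\{(i,j):1\le i,j\le n,\ i\ne j\}$. Let $X_i\in G^\Omega$ have entry $x_i$ at $0$, entry $x_j$ at $(i,j)$ for each $j\ne i$, and entry $1$ elsewhere. The $X_i$ differ by permutations of coordinates, so \eqref{goal} holds for $G^\Omega$ and $(X_1,\dots,X_n)$. Prescribe the values $y_i$ for the longitudes in the coordinate $0$, and sum over their values in all other coordinates. We obtain
\begin{equation}\label{product}
\hom_T(G;\mathbf x,\mathbf y)\prod_{i\ne j}F_{K_i}(G,x_j)=\hom_{T'}(G;\mathbf x,\mathbf y)\prod_{i\ne j}F_{K_i'}(G,x_j).
\end{equation}
Here $K_i$ is the knot obtained by deleting all components but the $i$-th and closing it, and $F_K(G,x)$ is the number of morphisms $\pi_K\to G$ with $m\mapsto x$. Each such number is positive, because of the morphism with cyclic image.

By \eqref{product}, the two sides of \eqref{goal} vanish simultaneously. Taking $x_j=1$ for $j\neq i$, we see that a pair of elements of a finite group is the image of $(m,l)$ under a morphism from $\pi_{K_i}$ if and only if the same is true for $K_i'$. Apply this to the finite quotients of either knot group and pass to the inverse limit. This gives continuous morphisms in both directions between $\pih_{K_i}$ and $\pih_{K_i'}$ that preserve meridians and longitudes.

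These morphisms are onto by Lemma \ref{degree}, so $F_{K_i}=F_{K_i'}$. Cancelling these factors in \eqref{product} gives \eqref{goal}.
\end{proof}

For $n=1$ this is the theorem of Biswas and Singh \cite{BS} on Eisermann's invariant. The general case includes all string links.

\subsection{Finite families of pairs}\label{finite}

Infinitely many pairs are needed in Theorem \ref{main}, even for knots. Let $\Phi$ be a Reidemeister pair in a finite crossed module $\partial\colon E\to G$, and let $X_+$ be the positive crossing on two strands. The colours at its bottom determine those at its top through a permutation of $G\times G$, say of order $k$. The state sum of $X_+^k$ vanishes unless the top and bottom colours agree, and it is then a single element of $\ker\partial$. Hence $X_+^{k|E|}$ has the same state sums as the trivial braid.

Given finitely many pairs, let $q\ge2$ be a common multiple of the corresponding numbers $k|E|$. None of these pairs distinguishes the closure of $X_+^{q+1}$, a non-trivial torus knot, from the closure of $X_+$, which is unknotted.

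\end{document}
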